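\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Db}{D_{\mathrm{bos}}}
\newcommand{\Dx}{D_{\mathrm{XX}}}
\newcommand{\Sp}{S^{\mathrm{pr}}}
\newcommand{\Sg}{S^{\mathrm{gen}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\title{Entanglement of the Critical non-Hermitian SSH Ring:\\
Negative Central Charge from Quasi-Hermiticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The critical $PT$-symmetric Su--Schrieffer--Heeger ring is shown to obey the Calabrese--Cardy entanglement law with central charge $c=-2$, as found numerically by Chang, You, Wen and Ryu. The proof rests on an exact identity: the characteristic polynomial of the reduced correlation matrix is an affine combination of those of the XX ring and of the harmonic ring. In the periodic limit we prove that the entanglement spectrum is real, apart from one pair of eigenvalues on the topological critical line. We compute the entropy and all integer charged moments including their constant terms. At any fixed twist, on the other hand, non-real eigenvalues appear as the ring grows, and the entropy depends on the branch of the logarithm. Two of the definitions in use still give $c=-2$. The principal branch gives $3\sqrt{b/a}-2$, where $a$ and $b$ are the hopping amplitudes. In particular, the value $c=1$ reported for antiperiodic boundary conditions does not hold asymptotically.
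\end{abstract}

\section{Introduction}

The central charge of a critical quantum chain can be read off from its entanglement. On a ring of $N$ cells, a block $A$ of $\ell$ cells is expected to have entropy $\frac c3\log L+\text{const}$ \cite{CC04}, where
\begin{equation}
L=\frac N\pi\sin\frac{\pi\ell}N
\end{equation}
is the chord length. For a non-Hermitian Hamiltonian one forms the density matrix $\rho=|\Psi_R\rangle\langle\Psi_L|$ from the right and left ground states. Its partial trace $\rho_A$ need not be positive, so that negative central charges can become visible \cite{CJS17}. In this article we consider the standard example, the Su--Schrieffer--Heeger (SSH) ring with balanced gain and loss,
\begin{equation}\label{H}
H=\sum_{x=1}^N\Big[a\,(c^*_{2x-1}c_{2x}+\text{h.c.})-b\,(c^*_{2x}c_{2x+1}+\text{h.c.})+iu\,(n_{2x-1}-n_{2x})\Big].
\end{equation}
Here $n_j=c_j^*c_j$, the boundary condition is $c_{2N+1}=e^{i\theta}c_1$, and $a,b>0$ with $a\neq b$. We take $u$ real with $|u|\le|a-b|$ and set $\Delta=\sqrt{(a-b)^2-u^2}$. The Bloch Hamiltonian and its eigenvalues $\pm E(k)$ are
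\begin{equation}\label{h}
h(k)=\begin{pmatrix}iu&a-be^{-ik}\\ a-be^{ik}&-iu\end{pmatrix},\qquad
E(k)=\sqrt{\Delta^2+4ab\sin^2(k/2)}\,.
\end{equation}
The model is critical at $\Delta=0$, where $h(0)$ is a Jordan block. The critical lines with $a>b$ and $a<b$ are called trivial and topological. Because of the Jordan block, $\rho$ exists only after a regularisation by a twist $\theta$ or a gap $\Delta$. We set
\begin{equation}
g=\sqrt{b/a},\qquad \varepsilon=\frac{N\,E(\theta/N)}{\sqrt{ab}}\qquad(|\theta|\le\pi),
\end{equation}
and refer to $\varepsilon\to0$ as the \emph{periodic limit}.

Chang, You, Wen and Ryu \cite{CYWR20} observed numerically that for very small $\varepsilon$ the correlation matrix of $A$ has real spectrum on the trivial line, with entropy $-\frac23\log L+\text{const}$. On the topological line they found one additional complex pair. These observations have since been refined in several ways. Tu, Tzeng and Chang \cite{TTC22} introduced a branch-independent entropy. Fossati, Ares and Calabrese \cite{FAC23} obtained the exponents of the charged moments from field theory and numerics. Chou, Yu and Chang \cite{CYC25} found the branch of the logarithm which restores $c=-2$ on the topological line. Most recently Chou \cite{Ch26} found an additive term $\log(\Delta N)$, numerically and in a two-site infrared model. The continuum theory is discussed in \cite{IHH26,Ma26}.

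To our knowledge none of these asymptotic laws has been derived from the lattice model. The Fisher--Hartwig method of Jin and Korepin \cite{JK04} has been carried over to non-Hermitian chains whose correlation symbol is bounded and has jumps \cite{Guo21,XR26}. Here, however, the symbol is a $2\times2$ matrix with a non-integrable pole, and the block may be a finite fraction of the ring.

\subsection{Two limits which do not commute}

We will show that if the periodic limit is taken first, then the entropy satisfies
\begin{equation}\label{main}
\lim_{\varepsilon\to0}\,(S-\log\varepsilon)=-\frac23\log L-\log|1-g^2|-s_0+o(1),\qquad L\to\infty,
\end{equation}
with
\begin{equation}\label{s0}
s_0=\frac16+\frac13\log2+\log\pi+4\zeta'(-1)=0.88076\ldots
\end{equation}
On the topological line $S$ is the real part of the entropy on the branch of \cite{CYC25}. For $\theta=0$ one has $\varepsilon=\Delta N/\sqrt{ab}$, so (\ref{main}) contains the term of \cite{Ch26} and determines the constant left open there.

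If instead the twist is kept fixed while the ring grows, non-real eigenvalues appear. Their imaginary parts add up to a multiple of $\log N$, and the entropy on the principal branch becomes
\begin{equation}
\Sp=\Big(g-\frac23+o(1)\Big)\log N\,.
\end{equation}
The coefficient is the same for all non-zero twists and is not universal. For antiperiodic boundary conditions the value $c=1$ was reported in \cite{CYWR20}, see also \cite{Yi23}. The correct asymptotic value is $3g-2$, which is about $0.55$ for the parameters $a=1.8$, $b=1.3$ used in \cite{CYWR20}.

\subsection{Plan of the article and summary of results}

\begin{itemize}
\item In Section 2 we express the entropies and moments through one rational function $D(y)$, the normalised characteristic polynomial of the reduced correlation matrix.

\item In Section 3 we prove the identity $D=(1-g^2)\Db+g^2\Dx$, valid for all sizes and twists. We also show that the reduced correlation matrix becomes quasi-Hermitian when $g$ is continued to the imaginary axis.

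\item In Section 4 we reduce the periodic limit to a Hermitian definite pencil of scalar Toeplitz matrices. This proves the structure of the entanglement spectrum observed in \cite{CYWR20} (Theorem \ref{thm:spec}).

\item In Section 5 we compute the determinant of this pencil for large $L$. An explicit Poisson kernel allows us to compare the ring with the infinite line.

\item In Section 6 we prove (\ref{main}) and the corresponding formula for the charged moments (Theorem \ref{thm:ent}).

\item In Section 7 we treat arbitrary twists (Theorem \ref{thm:twist}). Section 8 lists what remains open.
\end{itemize}

\section{The reduced correlation matrix and its entropies}

The momenta are $k_j=(2\pi j+\theta)/N$ with $0\le j<N$. For a scalar or matrix-valued function $f$ we write
\[
\hat f(d)=\frac1N\sum_jf(k_j)e^{ik_jd},\qquad T_m[f]=\big(\hat f(x-x')\big)_{x,x'=1}^m\,.
\]
Let $A$ consist of the first $\ell$ cells and $B$ of the others; subscripts denote the corresponding blocks of a matrix. For $\varepsilon>0$ put $\Gamma=T_N[h/E]$, so that $\Gamma^2=1$ and $\Gamma_A=T_\ell[h/E]$. The operator $\rho_A$ is Gaussian, and its correlation matrix is the transpose of $(1-\Gamma_A)/2$ \cite{Pe03,CYWR20}.

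Every traceless $2\times2$ matrix obeys $\sigma^yf^t\sigma^y=-f$, and reversing the order of the cells shows that $T_\ell[f]^t$ is similar to $T_\ell[f^t]$. Hence the eigenvalues of $\Gamma_A$ come in pairs $\pm\lambda_1,\dots,\pm\lambda_\ell$. Since $\sigma^zh\sigma^z=-h^*$, they are also symmetric under complex conjugation. We define
\begin{equation}\label{D}
D(y)=\frac{\det(y-\Gamma_A)}{(y^2-1)^\ell}=\prod_{j=1}^\ell\frac{\lambda_j^2-y^2}{1-y^2}\,.
\end{equation}
This function is unchanged under $u\to-u$ (take the adjoint) and under $\theta\to-\theta$ (take the transpose). It is also unchanged under $\ell\to N-\ell$, because $1-\Gamma_A^2=\Gamma_{AB}\Gamma_{BA}$ and $1-\Gamma_B^2=\Gamma_{BA}\Gamma_{AB}$. From now on we therefore assume
\[
1\le\ell\le N/2,\qquad 0\le\theta\le\pi,\qquad u(a-b)\ge0\,.
\]

\subsection{Three entropies and the charged moments}

Let $\nu$ run over the $2\ell$ numbers $(1\pm\lambda_j)/2$. With principal logarithms we define
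\begin{align*}
\Sp&=-\re\sum_\nu\big[\nu\log\nu+(1-\nu)\log(1-\nu)\big],\\
S&=-\re\sum_\nu\big[\nu\log\nu+(1-\nu)\log(\nu-1)\big],\\
\Sg&=-\sum_\nu\big[\nu\log|\nu|+(1-\nu)\log|1-\nu|\big].
\end{align*}
The first is the real part of the entropy of \cite{CYWR20}, and the third is the generic entropy of \cite{TTC22}. For a pair $\nu=\frac12\pm iI$ the second is the real part on the branch chosen in \cite{CYC25}. All three agree when the spectrum is real.

For an integer $n\ge1$ and $0\le\alpha<2\pi$ we also consider
\[
Z_n(\alpha)=\tr\big[\rho_A^n\,e^{i(\alpha+(n-1)\pi)(\mathcal N_A-\ell)}\big],
\]
where $\mathcal N_A$ is the particle number in $A$. The moment $\tr\rho_A^n$ equals $Z_n(0)$ for odd $n$ and $Z_n(\pi)$ for even $n$.

\begin{lemma}\label{lem:ent}
Put $s_r=(r+\alpha/2\pi)/n$ and $D(i\cot0)=1$. Then
\begin{gather}
S=-\int_0^1\log|D(y)|\,dy,\qquad Z_n(\alpha)=\prod_{r=0}^{n-1}D(i\cot\pi s_r),\label{SZ}\\
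\Sp=S+\pi\sum_{j=1}^\ell|\im\lambda_j|,\qquad
\Sg=S+\sum_{j=1}^\ell\int_{-1}^1\frac{(\im\lambda_j)^2}{|\lambda_j-y|^2}\,dy\,.\label{diff}
\end{gather}
\end{lemma}

\begin{proof}
For $\nu=(1+\lambda)/2$ direct integration gives
\[
\frac12\int_{-1}^1\log\frac{|\lambda-y|}{1-y}\,dy=\re\big[\nu\log\nu+(1-\nu)\log(\nu-1)\big],
\]
which is the formula for $S$. The summands of $\Sp$ and $\Sg$ exceed that of $S$ by $\pi|\im\nu|$ and by $|\im\nu|\,|\arg\nu-\arg(\nu-1)|$. This gives (\ref{diff}).

Finally, $\tr\rho_A^ne^{i\phi\mathcal N_A}=\prod_\nu(\nu^ne^{i\phi}+(1-\nu)^n)$. With $p_\pm=(\lambda\pm1)/2$, a pair $\pm\lambda$ therefore contributes to $Z_n(\alpha)$ the factor
\[
(p_+^n-p_-^ne^{i\alpha})(p_+^n-p_-^ne^{-i\alpha})=\prod_r(\lambda^2\sin^2\pi s_r+\cos^2\pi s_r)\,.\qedhere
\]
\end{proof}

\section{Quasi-Hermiticity and the characteristic polynomial}

Let $\omega(k)=2\sin(k/2)$ for $0\le k<2\pi$. Apply to (\ref{h}) the rotation $(\sigma^x,\sigma^y,\sigma^z)\mapsto(\sigma^x,-\sigma^z,\sigma^y)$, followed by conjugation with $\operatorname{diag}(g/2,1)$. This $k$-independent similarity transformation gives
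\begin{equation}\label{normal}
\frac{h(k)}{\sqrt{ab}}\ \sim\ \begin{pmatrix}g\sin k&1-g^2\cos^2(k/2)+O(\Delta^2)\\ \omega^2+O(\Delta^2)&-g\sin k\end{pmatrix}.
\end{equation}
In the rest of this section $\Delta=0$ and $\theta>0$. Then $\Gamma_A$ is similar to $T_\ell[\Gamma_g]$, where
\begin{equation}
\Gamma_g(k)=\begin{pmatrix}g\cos(k/2)&\big(1-g^2\cos^2(k/2)\big)/\omega\\ \omega&-g\cos(k/2)\end{pmatrix}.
\end{equation}
We use this matrix to define $\lambda_j(g)$ and $D=D_g$ for all complex $g$.

Two values are special. At $g=1$ we have the Hermitian XX ring $a=b$, $u=0$, so that $\lambda_j(1)\in[-1,1]$. We write $\Dx=D_1$. At $g=0$ we find
\begin{equation}\label{Db}
\Db(y):=D_0(y)=\frac{\det(X_AP_A-y^2)}{(1-y^2)^\ell},\qquad P=T_N[\omega],\quad X=P^{-1}.
\end{equation}
Up to normalisation, $X$ and $P$ are the position and momentum covariances of the massless harmonic ring, whose entanglement is governed by the spectrum of $X_AP_A$ \cite{AEPW02}.

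\begin{theorem}\label{thm:affine}
For all $g\in\mathbb C$ we have $D_g=(1-g^2)\Db+g^2\Dx$.
\end{theorem}

\begin{proof}
The function $D_g(y)$ is a polynomial in $g$. It is even in $g$, since $\Gamma_{-g}=-\sigma^z\Gamma_g\sigma^z$ and $D_g$ is even in $y$. So it suffices to show that its degree is at most two, and we may take $g>0$.

For $u=a-b$ one checks that $hF=FWK$, where
\[
F=\begin{pmatrix}1&e^{-ik}\\-i&-i\end{pmatrix},\qquad
W=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad
K=\begin{pmatrix}0&i(e^{-ik}-1)\\-i(e^{ik}-1)&0\end{pmatrix}.
\]
(This reflects the fact that the critical Hamiltonian is a staggered sum of Temperley--Lieb generators at $q=i$, compare \cite{PS90}.) Since $WK=\sqrt{ab}\,W^{1/2}KW^{-1/2}$, we obtain in position space
\[
y-\Gamma=FW^{1/2}\,(y-T_N[K/\omega])\,W^{-1/2}F^{-1}.
\]
Only $W$ depends on $a$ and $b$. Its diagonal entries $W_j$, $1\le j\le2N$, equal $a$ for odd $j$ and $b$ for even $j$. Column $j$ of $F$ is supported on the sites $j$ and $j+1$ modulo $2N$.

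Expand the principal minor on the sites $1,\dots,2\ell$ by the Cauchy--Binet formula. The minor $\det F_{AJ}$ vanishes unless $J=\{2N,1,\dots,2\ell\}\setminus\{j\}$ for some $j$. By Jacobi's formula, $\det(F^{-1})_{J'A}$ is proportional to $\det F_{BJ'^c}$. It therefore vanishes unless $J'=\{1,\dots,2\ell-1\}\cup\{j'\}$ for some $j'\geq2\ell$. The term $(J,J')$ depends on $a$ and $b$ only through the factor
\[
\prod_{i\in J}W_i^{1/2}\prod_{i\in J'}W_i^{-1/2}=\frac b{\sqrt{W_jW_{j'}}}\in\{1,g,g^2\}\,.\qedhere
\]
\end{proof}

Recall that a matrix $M$ is \emph{quasi-Hermitian} if $\eta M=M^*\eta$ for some positive definite $\eta$ \cite{SGH92}. Its spectrum is then real.

\begin{proposition}\label{prop:qh}
If $g^2\le0$, then $T_\ell[\Gamma_g]$ is quasi-Hermitian with metric $\eta=T_\ell[\sigma^x\Gamma_g]$. All $\lambda_j(g)$ are real and satisfy $|\lambda_j(g)|\ge1$.
\end{proposition}

\begin{proof}
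For $-1<y<1$ the matrix $\sigma^x(\Gamma_g(k)-y)$ is Hermitian. Its upper left entry is $\omega>0$ and its determinant is $1-y^2>0$. Hence it is positive definite, and so is $\sigma^x(T_\ell[\Gamma_g]-y)$. This excludes eigenvalues in $(-1,1)$. At $y=0$ it shows that $\eta>0$, and $\eta T_\ell[\Gamma_g]=\eta\sigma^x\eta$ is Hermitian.
\end{proof}

\section{The entanglement spectrum in the periodic limit}

Let $\partial:\mathbb C^{\ell-1}\to\mathbb C^\ell$ be given by $\partial e_j=e_j-e_{j+1}$. For $0\le\theta\le\pi$ we define
\begin{equation}\label{Q}
Q_\theta(y)=\det\begin{pmatrix}T_\ell[\omega]&y\,\partial\\ y\,\partial^t&T_{\ell-1}[\omega]\end{pmatrix},\qquad
\cQ(y)=\frac{Q_0(y)}{(1-y^2)^\ell}\,.
\end{equation}
Since $\partial$ is injective, $Q_\theta$ is a polynomial of degree $\ell-1$ in $-y^2$ with positive leading coefficient.

Let $\cT_\theta(y)$ be the Gram matrix of $1,z,\dots,z^{2\ell-2}$ for the measure with
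\begin{equation}\label{mass}
\text{mass}\quad\frac{(1\pm y)\,w_j}N\quad\text{at}\quad z=\pm e^{ik_j/2},\qquad w_j=\sin\frac{k_j}2\,.
\end{equation}
This is a Toeplitz matrix. Its entry at index difference $m$ is $\hat\omega(m/2)$ for even $m$, and $iy(\delta_{m,1}-\delta_{m,-1})$ for odd $m$. Separating odd and even indices, we see that
\begin{equation}
Q_\theta(y)=\det\cT_\theta(y)\,.
\end{equation}

\begin{proposition}\label{prop:simple}
The zeros $\pm y_1,\dots,\pm y_{\ell-1}$ of $Q_0$ are real and simple, and $y_j>1$.
\end{proposition}

\begin{proof}
The matrix $\cT_0(y)$ is affine in $y$ and Hermitian for real $y$. For $|y|\le1$ the masses (\ref{mass}) are non-negative, and at least $N-1\ge2\ell-1$ of them are positive. So $\cT_0(y)>0$ for $|y|\le1$. It follows that all zeros are real, lie outside $[-1,1]$, and have multiplicity $\dim\ker\cT_0(y)$.

Let $|y|>1$. The mass at $z$ equals $(y\pm1)(z-z^{-1})/2iN$. Equip the polynomials of degree at most $2\ell$ with the scalar product given by the positive weights $|y\pm1|$ on all $2N$ nodes. If a polynomial $q$ represents a vector of the kernel, then $(z^2-1)q$ is orthogonal to $z,\dots,z^{2\ell-1}$. The orthogonal complement of these monomials has dimension two and contains the monic orthogonal polynomial $\Phi$ of degree $2\ell$. A kernel of dimension two would thus force $\Phi=(z-1)R$ for some $R$. But then $\|R\|^2=\|zR\|^2=\|\Phi\|^2+\|R\|^2$, which is impossible.
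\end{proof}

\begin{theorem}\label{thm:spec}
Fix $\ell$, $N$ and $a\ne b$, and let $(\theta,\Delta)\to(0,0)$ in any manner. Then
\begin{equation}\label{lim}
\varepsilon\prod_{j=1}^\ell(\lambda_j^2-y^2)\ \longrightarrow\ (1-g^2)\,Q_0(y)
\end{equation}
coefficientwise. For all sufficiently small $\varepsilon>0$ the following holds.
\begin{enumerate}
\item[(i)] If $a>b$, all eigenvalues $\nu$ of the correlation matrix are real and lie outside $[0,1]$.
\item[(ii)] If $a<b$, the same is true except for exactly one pair $\nu=\frac12\pm iI$. The number $I\sqrt\varepsilon$ has a positive limit.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the form (\ref{normal}) and conjugate $\Gamma_A$ by $\operatorname{diag}(e^{ik_0x})$. The contributions of the momenta $k_j$ with $j\ne0$ converge to a fixed matrix $\Gamma'$. Put $v_1=e_1\otimes\mathbf 1$ and $v_2=e_2\otimes\mathbf 1$, where $\mathbf 1=(1,\dots,1)^t$. The momentum $k_0$ contributes
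\[
\frac{1-g^2}\varepsilon\,v_1v_2^t+s\,(v_1v_1^t-v_2v_2^t)+O(\varepsilon),\qquad s=\frac{g\sin k_0}\varepsilon=O(1)\,.
\]
Consequently
\[
\varepsilon\det(y-\Gamma_A)=(1-g^2)\det\begin{pmatrix}y-\Gamma'-s(v_1v_1^t-v_2v_2^t)&v_1\\ v_2^t&0\end{pmatrix}+o(1)\,.
\]
The terms containing $s$ are removed by row and column operations. So the limit exists and does not depend on the path.

We evaluate it along $\Delta=0$, where $\varepsilon/\theta\to1$. In Theorem \ref{thm:affine} the term $\Dx$ stays bounded. For the other term we write
\begin{equation}\label{block}
\det(X_AP_A-y^2)=\det\begin{pmatrix}P_A&y\\y&X_A\end{pmatrix}
\end{equation}
and pass to the unimodular basis $\partial e_1,\dots,\partial e_{\ell-1},e_1$ in the second block. Since $\partial^tX_A\partial=T_{\ell-1}[\omega]$, the result is the matrix in (\ref{Q}) bordered by one row and one column. The new entries are bounded, except for the diagonal one, which is $1/\theta+O(1)$. This proves (\ref{lim}).

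The left side of (\ref{lim}) is a real polynomial in $y^2$. By Proposition \ref{prop:simple}, $\ell-1$ of the $\lambda_j^2$ converge to the distinct numbers $y_j^2>1$, so they are eventually real. The remaining one, $\lambda_\ell^2$, is then real too. Comparing constant terms shows that $\varepsilon\lambda_\ell^2$ tends to a positive multiple of $1-g^2$.
\end{proof}

\noindent\textsc{Remark.} In case (i) the eigenvalues of $\rho_A$ have the sign $(-1)^{\mathcal N_A-\ell}$, as found in \cite{FAC23}. Thus $Z_n(\alpha)=\tr[\rho_A|\rho_A|^{n-1}e^{i\alpha(\mathcal N_A-\ell)}]$ is the absolute charged moment of that paper. Divergent eigenvalues such as $\lambda_\ell$ were studied by Lee \cite{Lee22}.

\section{From the infinite line to the ring}

In this section we prove the following result, in which $G$ is the Barnes function.

\begin{theorem}\label{thm:FH}
Let $y=\tanh\pi\xi$, where $\xi$ is real or $\xi\in i(-\frac12,\frac12)$. As $L\to\infty$, with no restriction on $\ell/N$,
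\begin{equation}\label{asym}
\cQ(y)=\cosh(\pi\xi)\,L^{1/2}(4L)^{2\xi^2}\,G(\tfrac32+i\xi)^2G(\tfrac32-i\xi)^2\,(1+o(1))\,.
\end{equation}
Moreover, there is a constant $C$ such that for all large $L$ and all $0\le y<1$
\begin{equation}\label{unif}
\big|\log\cQ(y)-(\tfrac12+2\xi^2)\log L\big|\le C(1-y)^{-1/2}.
\end{equation}
\end{theorem}

We need one case of the Fisher--Hartwig formula. For $|\im\xi|<\frac12$, the $n\times n$ Toeplitz determinant with symbol $2|\sin p|\,e^{\pi\xi\sgn\sin p}$ equals
\begin{equation}\label{FH}
(n/2)^{1/2}(2n)^{2\xi^2}\,G(\tfrac32+i\xi)^2G(\tfrac32-i\xi)^2\,(1+o(1)),\qquad n\to\infty\,.
\end{equation}
This is Ehrhardt's theorem \cite{Eh01}, as stated in \cite[Theorem 1.1]{DIK11}, with $\alpha_0=\alpha_1=\frac12$ and $\beta_0=-\beta_1=i\xi$.

For fixed $\ell$ and $N\to\infty$, the matrix $\cT_0(y)$ converges to the Toeplitz matrix of this symbol divided by $\cosh\pi\xi$, with $n=2\ell-1$. So (\ref{asym}) holds if $N\to\infty$ is taken first. It remains to show that $\cQ$ depends asymptotically on $L$ alone.

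\subsection{The Poisson kernel of an arc}

Write $[x]=\frac N\pi\sin\frac{\pi x}N$. For half-integers $r$ a geometric sum gives
\begin{equation}\label{phi}
\frac1N\sum_je^{ik_jr}=i\phi(r),\qquad\phi(r)=\frac{e^{i(\theta-\pi)r/N}}{\pi[r]},\qquad
\hat\omega(d)=\phi(d+\tfrac12)-\phi(d-\tfrac12)\,.
\end{equation}
For half-integers $0<r<N$ put
\[
\gamma_r=\sqrt{\frac\pi{[r]}}\ \frac{[\frac12][\frac32]\cdots[r]}{[1][2]\cdots[r-\frac12]}\,.
\]
The identities $\pi\prod_{j=1}^N[j-\frac12]=\prod_{j=1}^{N-1}[j]$ and $[x+z][x-z]=[x]^2-[z]^2$ give
\begin{equation}\label{gamma}
\gamma_r\gamma_{N-r}=1,\qquad\frac{\gamma_{r+1}^2}{\gamma_r^2}=1-\frac{[\frac12]^2}{[r+\frac12]^2}\,.
\end{equation}
Hence $\gamma_r^{-4}=\prod_{r<j<N-r}(1-[\frac12]^2/[j]^2)$ for $r\le N/2$. It follows that $|\log\gamma_r|\le C/[r]$ for all $r$, and that $\gamma_r$ converges for fixed $r$ as $N\to\infty$.

Choose one of the two endpoints of $A$. Label the cells of $A$ and of $B$ by their half-integer distance $r$ from it, measured inside the arc. For an arc of length $m\in\{\ell,N-\ell\}$ we have $[m]=L$, and we set
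\[
t(r)=\log\frac{[r]}{[m-r]},\qquad t'(r)=\frac L{[r][m-r]},\qquad\mu(r)=\gamma_r\gamma_{m-r}\,.
\]
The function $t$ is the usual modular coordinate of an interval \cite{HL82}. Finally, let
\[
\mathsf k(t)=\frac1{2\pi\cosh(t/2)},\qquad
M(r,r')=\mu_A(r)\sqrt{t_A'(r)}\ \mathsf k\big(t_A(r)-t_B(r')\big)\ \mu_B(r')\sqrt{t_B'(r')}\,.
\]

\begin{lemma}\label{lem:poisson}
Let $\theta=0$ and $v=y^2/(1-y^2)$. Then $\|M\|\le1$ and
\[
\cQ(y)=\det P_A\,\det P_B\,\det(1+vMM^t)\,.
\]
Moreover, $L^{-1/2}\det P_A\det P_B$ tends to a positive constant as $L\to\infty$.
\end{lemma}

\begin{proof}
Put $\Pi=-P_A^{-1}P_{AB}$ and $\Pi'=-P_B^{-1}P_{BA}$. For $\theta>0$, Schur's formula gives $X_AP_A=(1-\Pi\Pi')^{-1}$ and $\det X_A=\det P_B/\det P$. Also $\det P=2\sin(\theta/2)$. We insert this in (\ref{Db}) and let $\theta\to0$. Since $\theta\Db\to\cQ$ by the proof of Theorem \ref{thm:spec}, we obtain
\[
\cQ(y)=\det P_A\det P_B\det(1+v\,\Pi\Pi')\,.
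\]
The spectrum of $\Pi\Pi'$ lies in $[0,1]$, by Proposition \ref{prop:qh} with $g=0$ and by continuity.

We now compute $\Pi$ at $\theta=0$. Place the cells at the half-integers in $(0,N)$. By (\ref{phi}),
\[
(Pf)(r)=\Phi(r+\tfrac12)-\Phi(r-\tfrac12),\qquad
\Phi(z)=\text{const}+\frac1N\sum_rf(r)\cot\frac{\pi(z-r)}N\,.
\]
For a cell $\tilde r>m$ consider
\[
\Phi(z)=\frac{\prod_{j=0}^m[z-j]}{[z-\tilde r]\prod_{r<m}[z-r]}\,.
\]
This function is $N$-periodic, has simple poles, and is bounded as $\im z\to\pm\infty$. So it has the above form with $f=\pi\operatorname{Res}\Phi$. It vanishes at $0,\dots,m$, whence $Pf=0$ on the cells $r<m$. The residues at $r<m$ and at $\tilde r$ are
\[
\frac{\gamma_r\gamma_{m-r}\sqrt{[r][m-r]}}{\pi[\tilde r-r]}\qquad\text{and}\qquad
\frac{\gamma_{\tilde r}}{\gamma_{\tilde r-m}}\sqrt{[\tilde r][\tilde r-m]}\,.
\]
For $m=\ell$ and $\tilde r=N-r'$, their quotient is $\Pi(r,r')$. Using (\ref{gamma}) and Ptolemy's identity
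\[
[r+r']\,L=[r][N-\ell-r']+[r'][\ell-r],
\]
we find $\Pi(r,r')=t_A'(r)^{-1/2}M(r,r')\,t_B'(r')^{1/2}$. By reflection the same formula holds for $\Pi'$, with $A$ and $B$ exchanged. Hence $\Pi\Pi'$ is similar to $MM^t$.

For the last claim let $d_m=\det T_m[\omega]$ with $d_0=1$. Taking $\tilde r=m+\frac12$ above gives
\[
\frac{d_{m+1}}{d_m}=\frac{(Pf)(\tilde r)}{f(\tilde r)}=\frac{[m+1]}{[m+\frac12]\,\gamma_{m+1/2}^2}\,.
\]
By (\ref{gamma}) this implies
\[
d_m=d_{N-1-m},\qquad\frac{d_{m+1}d_{m-1}}{d_m^2}=1-\frac{[\frac12]^2}{[m+\frac12]^2}\,.
\]
The second difference of $\frac14\log[m+\frac12]$ is $\frac14\log(1-[1]^2/[m+\frac12]^2)$. So $q_m=\log d_m-\frac14\log[m+\frac12]$ is symmetric under $m\to N-1-m$ and has second differences $O([m+\frac12]^{-4})$. Summing twice, we get $q_m=q_{m_0}+O(m_0^{-2})$ for $m_0\le m\le N-1-m_0$. For fixed $m_0$ the number $q_{m_0}$ converges as $N\to\infty$. Therefore $q_m$ has a limit as $\min(m,N-m)\to\infty$.
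\end{proof}

\subsection{Comparison in trace norm}

Call a pair $(w,\varphi)$ of measurable real functions on $\mathbb R$ a \emph{profile} if $w$ has compact support, $|w|\le C_1$ and $|\varphi(s)-s|\le C_1$. Two profiles define an operator $\mathcal K$ on $L^2(\mathbb R)$ with kernel
\[
w_1(s_1)\,\mathsf k\big(\varphi_1(s_1)-\varphi_2(s_2)\big)\,w_2(s_2)\,.
\]

\begin{lemma}\label{lem:trace}
The block of $\mathcal K$ on $[j,j+1]\times[j',j'+1]$ has trace norm at most $Ce^{-|j-j'|/2}$. For two such operators,
\[
\|\mathcal K-\tilde{\mathcal K}\|_1\le C\sum_{i=1,2}\sum_{j\in\mathbb Z}\big\|\,|w_i-\tilde w_i|+|w_i|\,|\varphi_i-\tilde\varphi_i|\,\big\|_{L^2[j,j+1]}\,.
\]
The constant $C$ depends only on $C_1$.
\end{lemma}

\begin{proof}
Using a smooth cutoff, write $\mathsf k(n+x)=\int\kappa_n(p)e^{ipx}dp$ for $|x|\le2C_1+1$. Here $\int(1+|p|)|\kappa_n(p)|\,dp\le Ce^{-|n|/2}$. The block $(j,j')$ is then the integral against $\kappa_{j-j'}$ of the rank-one kernels
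\[
w_1(s_1)e^{ip(\varphi_1(s_1)-j)}\cdot w_2(s_2)e^{-ip(\varphi_2(s_2)-j')}.
\]
This gives the first claim. For the second, use $|we^{ip\varphi}-\tilde we^{ip\tilde\varphi}|\le|w-\tilde w|+|p||w||\varphi-\tilde\varphi|$ in each factor and sum over the blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FH}]
Let $T=\log L$ be large. For each of the two arcs, the intervals
\[
I_r=t\big((r-\tfrac12,r+\tfrac12)\big)\cap[-T-1,T+1]
\]
partition $[-T-1,T+1]$ up to a null set. On $I_r$ put $\varphi=t(r)$ and $w=\mu(r)\sqrt{t'(r)/|I_r|}$. Elsewhere put $w=0$ and $\varphi(s)=s$. The resulting operator $\mathcal K$ has the same non-zero singular values as $M$.

We record two properties of these functions. First, let $\delta_r=1/[r]+1/[m-r]$. Then $t'(r)$, $|(\log t')'(r)|$ and $|\log\mu(r)|$ are all at most $C\delta_r$. The triangle inequality $L\le[r]+[m-r]$ gives $\delta_r\le4e^{|t(r)|-T}$. Hence
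\begin{equation}\label{bulk}
|w(s)-1|+|\varphi(s)-s|\le Ce^{|s|-T},\qquad|s|\le T+1\,.
\end{equation}
(On the two extreme intervals, whose lengths tend to one, (\ref{bulk}) only asserts boundedness.)

Second, for fixed $r$ and $L\to\infty$ we have $t(r)+T\to\log r$ and $t'(r)\to1/r$, while $\mu(r)$ tends to $\lim_N\gamma_r$. So $w(s-T)$ and $\varphi(s-T)+T$ converge, locally uniformly off a discrete set, to limits which do not depend on $\ell/N$. The same holds near $s=T$, by the symmetry $r\to m-r$.

Now take two sequences of rings and blocks with $L,\tilde L\to\infty$ and $L/\tilde L\to1$. Lemma \ref{lem:trace} and the two properties show that $\|\mathcal K-\tilde{\mathcal K}\|_1\to0$. Let
\[
\Psi_v(\mathcal K)=\sum_i\log\big(1+v\,s_i(\mathcal K)^2\big),
\]
where $s_i$ are the singular values. Mirsky's inequality states that $\sum_i|s_i(\mathcal K)-s_i(\tilde{\mathcal K})|\le\|\mathcal K-\tilde{\mathcal K}\|_1$ \cite{Bh97}. In our cases $v>-1$, so $\log(1+vs^2)$ is Lipschitz on $[0,1]$. By Lemma \ref{lem:poisson}, the ratio of the two values of $\cQ(y)$ therefore tends to one. We choose $\tilde\ell=\lfloor L\rfloor$ and let $\tilde N$ grow fast enough. Then (\ref{asym}) follows from (\ref{FH}).

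It remains to prove (\ref{unif}). For $v\ge0$ the function $\log(1+vs^2)$ has Lipschitz constant $\sqrt v$ on $[0,\infty)$. Let $\mathcal K_T$ have the kernel $\mathsf k(s_1-s_2)$ on $[-T,T]^2$, and put $\psi(T)=\Psi_v(\mathcal K_T)$. By (\ref{bulk}) and Lemma \ref{lem:trace},
\[
|\Psi_v(\mathcal K)-\psi(T)|\le C\sqrt v,\qquad|\psi(2T)-2\psi(T)|\le C\sqrt v\,.
\]
For the second bound, cut $[-2T,2T]$ at the origin; the off-diagonal blocks have bounded trace norm. Iterating it gives
\[
\Big|\psi(T)-\lim_{j\to\infty}2^{-j}\psi(2^jT)\Big|\le C\sqrt v\,.
\]
Every large $T'$ lies within distance one of some $\log L$. So the first bound, Lemma \ref{lem:trace} and (\ref{asym}) show that $\psi(T')=2\xi^2T'+O(1)$ for fixed $v$. The limit above therefore equals $2\xi^2T$. Together with Lemma \ref{lem:poisson} this gives (\ref{unif}).
\end{proof}

\section{Entropy and charged moments in the periodic limit}

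\begin{theorem}\label{thm:ent}
Let $a\ne b$ and $L\to\infty$, with no restriction on $\ell/N$. Then (\ref{main}) holds with the constant (\ref{s0}). If $n'$ denotes the number of non-zero $s_r=(r+\alpha/2\pi)/n$ with $0\le r<n$, then
\begin{equation}\label{moments}
\lim_{\varepsilon\to0}\Big(\frac\varepsilon{1-g^2}\Big)^{n'}Z_n(\alpha)
=(4L)^{x_n(\alpha)}\prod_{s_r\ne0}\frac{\sin\pi s_r}2\,G(1+s_r)^2G(2-s_r)^2\,(1+o(1)),
\end{equation}
where
\[
x_n(\alpha)=\frac{n^2-1}{3n}+\frac2n\,\frac\alpha{2\pi}\Big(1-\frac\alpha{2\pi}\Big).
\]
\end{theorem}

\begin{proof}
By (\ref{lim}) we have $\varepsilon D\to(1-g^2)\cQ$. The point $y=i\cot\pi s$ corresponds to $\xi=i(\frac12-s)$. So (\ref{moments}) follows from (\ref{SZ}) and (\ref{asym}), since $\sum_r2s_r(1-s_r)=x_n(\alpha)$.

As $Q_0$ has no zeros in $[0,1]$, we also obtain
\[
\lim_{\varepsilon\to0}(S-\log\varepsilon)=-\log|1-g^2|-\int_0^1\log\cQ(y)\,dy\,.
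\]
By (\ref{unif}) and dominated convergence we may insert (\ref{asym}) under the integral. We have $\int_0^1\xi^2dy=\frac1{12}$ and $\int_0^1\log\cosh\pi\xi\,dy=1-\log2$. This gives
\begin{equation}\label{int}
\int_0^1\log\cQ\,dy=\frac23\log L+1-\frac23\log2+4J(2)+o(1),
\end{equation}
where
\[
J(x)=\frac\pi2\int_{-\infty}^\infty\frac{\log G(x-\frac12+i\xi)}{\cosh^2\pi\xi}\,d\xi\,.
\]

To evaluate $J$, put $f=\log G$. A contour shift gives
\[
J(x+1)-J(x)=f'(x)=(x-1)\frac{\Gamma'(x)}{\Gamma(x)}-x+\frac{1+\log2\pi}2\,,
\]
with $\Gamma(x)$ here denoting Euler's function. Taylor expansion gives $J=f-\frac12f'+\frac1{12}f''+o(1)$ as $x\to\infty$. The function
\[
\frac{(x-1)(x-2)}2\frac{\Gamma'(x)}{\Gamma(x)}-\frac34x(x-1)+x\Big(1+\frac{\log2\pi}2\Big)+\zeta'(-1)-\frac34\log2\pi-\frac{17}{24}
\]
obeys the same difference equation. By the expansion
\[
f(1+z)=\Big(\frac{z^2}2-\frac1{12}\Big)\log z-\frac34z^2+\frac z2\log2\pi+\zeta'(-1)+o(1)
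\]
it also has the same asymptotics, so it equals $J$. Hence $J(2)=\zeta'(-1)+\frac14\log2\pi-\frac5{24}$. Inserting this in (\ref{int}) yields (\ref{s0}).
\end{proof}

\noindent\textsc{Remark.} The exponent of $\tr\rho_A^n$ is thus $\frac13(n-\frac1n)$ for odd $n$ and $\frac n3+\frac1{6n}$ for even $n$, as predicted in \cite{FAC23}. For $a>b$ the three entropies coincide once $\varepsilon$ is small. For $a<b$, formula (\ref{diff}) shows that $\Sg-S\to2$ as $\varepsilon\to0$, while $\Sp-S=2\pi I$ diverges like $\varepsilon^{-1/2}$. This accounts for the non-conformal behaviour seen on the topological line in \cite{CYWR20}.

\section{Results for finite twist}

In this section $\Delta=0$ and $0<\theta\le\pi$. We fix $g\ne1$ and $\delta>0$, and let $N\to\infty$ with $\delta N\le\ell\le N/2$. Constants may depend on $g$ and $\delta$.

\begin{theorem}\label{thm:twist}
Uniformly in $0<\theta\le\pi$,
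\begin{equation}\label{St}
S=-\frac23\log N+\log\theta+O(1)\,.
\end{equation}
For each fixed $\theta$,
\begin{equation}\label{Im}
\sum_{j=1}^\ell|\im\lambda_j|=\Big(\frac g\pi+o(1)\Big)\log N,
\end{equation}
and
\begin{equation}\label{Sfix}
\Sg=-\frac23\log N+O(\sqrt{\log N}),\qquad\Sp=\Big(g-\frac23+o(1)\Big)\log N\,.
\end{equation}
\end{theorem}

\subsection{Reduction to the periodic limit}

\begin{lemma}\label{lem:comp}
For $0\le y<1$, uniformly in $\theta$,
\[
C^{-1}(1-y)\,\cQ(y)\le\theta\,\Db(y)\le C(1-y)^{-2}\cQ(y)\,.
\]
\end{lemma}

\begin{proof}
Let $Q[w]$ be the Gram determinant of the measure (\ref{mass}) with arbitrary weights $w_j\ge0$. It is unchanged by rotations and reflections of the nodes. So it depends on $\theta$ only through $w$, and it is invariant under $w_j\to w_{N-1-j}$. Our weights are $w_j^\theta=\sin\frac{\pi(j+\beta)}N$ with $\beta=\theta/2\pi$.

Concavity of the sine gives $w^\theta_j\ge(1-\beta)w^0_j+\beta w^0_{N-1-j}$. Since $\log\det$ is monotone and concave, $Q_\theta\ge Q_0$.

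For an upper bound, let $\bar w$ agree with $w^0$ except that $\bar w_0=\sin(\pi/N)$. The second derivative of $\log\sin$ gives
\[
w_j^\theta\le e^{\epsilon_j}\,\bar w_j^{1-\beta}\,\bar w_{N-1-j}^\beta,\qquad\epsilon_j=\frac C{\min(j+1,N-j)^2}\,.
\]
By the Cauchy--Binet formula, $Q[w]$ is a polynomial with non-negative coefficients, of degree at most two in each $w_j$. H\"older's inequality therefore yields $Q_\theta\le CQ[\bar w]$.

The Gram matrix for $\bar w$ exceeds $\cT_0(y)$ by a positive matrix of rank at most two and trace at most $2\sin(\pi/N)$. On the other hand,
\[
\cT_0(y)\ge(1-y)\,\cT_0(0)\ge(1-y)\sin(\pi/N)\,.
\]
Indeed, at $\theta=0$ we have $P\ge2\sin(\pi/N)$ on the orthogonal complement of the constants. A vector supported on at most $N/2$ cells has at least half of its squared norm in that complement. Altogether,
\begin{equation}\label{QQ}
Q_0(y)\le Q_\theta(y)\le C(1-y)^{-2}Q_0(y)\,.
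\end{equation}

By the change of basis following (\ref{block}), the determinant (\ref{block}) equals $Q_\theta(y)$ times the Schur complement
\[
\varsigma=\min\Big\{\langle f,P_Af\rangle+2y\re\langle f,f'\rangle+\langle f',X_Af'\rangle\ :\ \textstyle\sum_xf'(x)=1\Big\}.
\]
Taking $f=0$ and $f'=\mathbf 1/\ell$ gives $\varsigma\le\|X\|/\ell\le C/\theta$. Since $X=P^{-1}$, the quadratic form is at least $(1-y^2)\langle f',Xf'\rangle$.

To bound this from below, let $\chi$ be unimodular and equal to one on $A$. Let its phase increase in equal steps across $B$, so that it satisfies the twisted boundary condition. Then $\|\chi\|^2=N$ and $\|P\chi\|^2=\sum_x|\chi(x+1)-\chi(x)|^2\le2\theta^2/N$. Hence
\[
1=|\langle\chi,f'\rangle|^2\le\langle\chi,P\chi\rangle\langle f',Xf'\rangle\le\sqrt2\,\theta\,\langle f',Xf'\rangle\,.
\]
Thus $(1-y^2)/\sqrt2\le\theta\varsigma\le C$. Together with (\ref{QQ}) this proves the lemma.
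\end{proof}

\begin{lemma}\label{lem:pot}
For large $N$, uniformly in $\theta$,
\[
\int_0^1\Big|\log\Big|\frac{D(y)}{\Db(y)}\Big|\Big|\,dy\le C,\qquad
\sum_{j:\,\lambda_j\notin\mathbb R}\frac{|\im\lambda_j|}{|\lambda_j|^2}\le C\,.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the complex plane cut along $(-\infty,-1]$ and $[1,\infty)$. By Proposition \ref{prop:qh} the function $R=1-\Dx/\Db$ is holomorphic on $\Omega$. By Theorem \ref{thm:affine}, $D_g/\Db=1-g^2R$ for all complex $g$. Applying Proposition \ref{prop:qh} to every $g^2<0$, we see that $R$ omits $(-\infty,0)$.

We have $0\le\Dx(0)\le1$, and $\Db(0)\ge C^{-1}\sqrt N$ by Lemma \ref{lem:comp} and (\ref{asym}). So $R(0)\to1$. By the open mapping theorem $R$ also omits $0$, and therefore $|\arg R^{1/4}|<\pi/4$.

Return to the physical value of $g$. The positive harmonic function $U=4\sqrt{2g}\,\re R^{1/4}$ satisfies
\[
\log|1-g^2R|\le4|g^2R|^{1/4}\le U\,.
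\]
Thus $V=U-\log|1-g^2R|$ is non-negative and superharmonic. Both $U(0)$ and $V(0)$ are bounded, because $g\ne1$.

Map the unit disc onto $\Omega$ by $y=2z/(1+z^2)$, and let $z_i$ correspond to the zeros of $1-g^2R$. The Riesz decomposition reads
\[
V=V_0+\sum_i\frac12\log\Big(1+\frac{(1-|z|^2)(1-|z_i|^2)}{|z-z_i|^2}\Big),
\]
with $V_0\ge0$ harmonic. Setting $z=0$ gives $V_0(0)+\sum_i\log(1/|z_i|)\le C$. For $\lambda=2z_i/(1+z_i^2)$ we have $|\im(1/\lambda)|\le\sinh\log(1/|z_i|)$. This proves the second claim.

For the first claim it suffices to bound the integrals of $U$ and $V$ over $-1<y<1$. There $dy\le2(1-z^2)\,dz$. Harnack's inequality bounds the integrals of $U$ and $V_0$ by multiples of $U(0)$ and $V_0(0)$. For the $i$-th logarithm put $d=1-|z_i|$.
\begin{itemize}
\item Where $|z-z_i|\ge d$ we have $1-z^2\le4|z-z_i|$, so the integrand is $O(d)$.
\item On the remaining interval, of length at most $2d$, the logarithm is at most $\log(1+8d^2/|z-z_i|^2)$. Its integral is again $O(d)$.
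\end{itemize}
Since $\sum_i(1-|z_i|)\le C$, the claim follows.
\end{proof}

\subsection{The non-real eigenvalues}

From now on $\theta$ is fixed. Put
\[
\Lambda=\frac{\log N}\pi,\qquad\kappa=\sum_j\lambda_j(0)^2-\sum_j\lambda_j(1)^2.
\]

\begin{lemma}\label{lem:scale}
We have $\kappa/\Lambda^2\to1$. Locally uniformly in $z\in\mathbb C$,
\[
D(\Lambda/z)\longrightarrow\cos^2z+g^2\sin^2z\,.
\]
\end{lemma}

\begin{proof}
For the XX ring, (\ref{phi}) shows that the entries of $\Gamma$ decay like the inverse distance. Hence $\sum_j(1-\lambda_j(1)^2)=\frac12\|\Gamma_{AB}\|_2^2=O(\log N)$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. All terms of this sum are non-negative, so $\Dx(\Lambda/z)\to1$.

Next, $\Db(y)=\det(1-Y/(y^2-1))$ with $Y=X_AP_A-1=-X_{AB}P_{BA}$. The eigenvalues of $Y$ are non-negative by Proposition \ref{prop:qh}. Write $X(d)$ and $P(d)$ for the entries at index difference $d$. We have $X(0)=\Lambda+O(1)$ and $X(d)-X(d+1)=\phi(d+\frac12)$. With (\ref{phi}) this gives, for $1\le|d|\le N/2$,
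\[
X(d)=\frac1\pi\log\frac N{|d|}+O(1),\qquad-P(d)=\frac1{\pi(d^2-\frac14)}+O(N^{-2})\,.
\]
Both are multiplied by $e^{i\theta}$ under $d\to d+N$. So in $X_{AB}P_{BA}$ we may represent each cell of $B$ by any integer in its class modulo $N$.

Expand $\tr Y^n$ as a sum over $n$ pairs of cells in $B\times A$. Each pair carries a factor $-P$, and consecutive pairs are linked by a factor $X$. The total $|P|$-weight of all pairs is $O(\Lambda)$, and $X=O(\Lambda)$. The pairs which do not lie within distance $\delta N/4$ of a common endpoint of $A$ have total weight $O(1)$. They can be omitted at the cost of an error $O(\Lambda^{2n-1})$.

To a cell at distance $r$ from an endpoint assign $s=1-\log r/\log N$. At each endpoint the weights $-P/\Lambda$ converge weakly, with bounded total variation, to the measure $ds$ on the diagonal of $[0,1]^2$. This is because $\sum_{r'}(r+r')^{-2}=1/r+O(r^{-2})$, and the pairs with $|\log(r/r')|>\varrho$ carry a fraction $O(e^{-\varrho})$ of the weight. Moreover, $X/\Lambda=\min(s,s')+o(1)$ for cells near the same endpoint, and $X/\Lambda=o(1)$ for cells near different endpoints. Therefore, with $s_{n+1}=s_1$,
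\[
\frac{\tr Y^n}{\Lambda^{2n}}\longrightarrow2\int_{[0,1]^n}\prod_{i=1}^n\min(s_i,s_{i+1})\,ds=2\sum_{j\ge0}\big(\pi(j+\tfrac12)\big)^{-2n}.
\]
The last step uses the eigenvalues of the Brownian covariance $\min(s,s')$.

The case $n=1$ gives $\kappa/\Lambda^2\to1$. Summing over $n$ gives $\det(1-z^2Y/\Lambda^2)\to\cos^2z$ for small $z$. These determinants are bounded by $e^{C|z|^2}$, so the convergence is locally uniform on $\mathbb C$ by Vitali's theorem. Now apply Theorem \ref{thm:affine}.
\end{proof}

\begin{proposition}\label{prop:PL}
If $\kappa>0$, then $\sum_j|\im\lambda_j(g)|\le g\sqrt\kappa$ for all $g>0$.
\end{proposition}

\begin{proof}
The function $\Xi(g)=\sum_j|\im\lambda_j(g)|$ is continuous on $\mathbb C$. Away from finitely many points the $\lambda_j(g)$ are locally holomorphic, so $\Xi$ is subharmonic on $\mathbb C$. By Proposition \ref{prop:qh} it vanishes on the imaginary axis.

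Let $g\to\infty$ in $\mathbb C$. By Theorem \ref{thm:affine}, $\ell-1$ of the $\lambda_j^2$ converge to the zeros in $y^2$ of $(1-y^2)^\ell(\Dx-\Db)$. Taking the limit along the imaginary axis shows that these zeros are real and at least one. Since $\sum_j\lambda_j(g)^2=\sum_j\lambda_j(0)^2-\kappa g^2$, the remaining pair of eigenvalues is $\pm ig\sqrt\kappa+o(1)$.

Hence $\Xi(g)-\sqrt\kappa\re g$ is subharmonic in the right half-plane, vanishes on its boundary, and tends to zero at infinity. The maximum principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Formula (\ref{St}) follows from (\ref{SZ}), (\ref{int}) and Lemmas \ref{lem:comp} and \ref{lem:pot}.

The upper bound in (\ref{Im}) follows from Proposition \ref{prop:PL} and Lemma \ref{lem:scale}. For the lower bound, note that the zeros of $\cos^2z+g^2\sin^2z$ are $\pm(z_0+\pi m)$ with $m\in\mathbb Z$ and $\cot z_0=ig$. Such a $z_0$ exists because $g\ne1$. By Hurwitz's theorem each of these zeros is a limit of numbers $\pm\Lambda/\lambda_j$. The numbers $z_0+\pi m$ all have the same imaginary part, so
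\[
\liminf_{N\to\infty}\frac1\Lambda\sum_j|\im\lambda_j|\ \ge\ \sum_{m\in\mathbb Z}\Big|\im\frac1{z_0+\pi m}\Big|=|\im\cot z_0|=g\,.
\]
This proves (\ref{Im}). The formula for $\Sp$ now follows from (\ref{diff}).

Finally, the $j$-th term of $\Sg-S$ in (\ref{diff}) vanishes for real $\lambda_j$. Otherwise it is at most $8|\im\lambda_j|/|\lambda_j|$, as one sees by treating $|\lambda_j|\le2$ and $|\lambda_j|>2$ separately. The Cauchy--Schwarz inequality, Lemma \ref{lem:pot} and (\ref{Im}) bound the sum by $O(\sqrt{\log N})$.
\end{proof}

\section{Conclusions}

We have derived the $c=-2$ entanglement law of the critical non-Hermitian SSH ring from the lattice Hamiltonian, on both critical lines and with its constant term. The mechanism is the identity of Theorem \ref{thm:affine}. The harmonic ring enters it with a weight that is non-zero as soon as $a\ne b$, and this term determines the logarithmic growth of $S$. Since bosonic modes enter the fermionic entropy twice and with the opposite sign, the coefficient is $-2$ times that of a free boson. Quasi-Hermiticity was used in two places. A definite pencil gave the reality of the spectrum in the periodic limit. At finite twist, the metric at imaginary $g$ controlled the non-real eigenvalues at real $g$.

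Some questions are not answered here. The threshold for $\varepsilon$ in Theorem \ref{thm:spec} depends on the size of the system. Formula (\ref{Im}) shows that this dependence cannot be removed, but we have not determined it. At fixed twist we have not computed the bounded term in (\ref{St}), and our formula for the moments covers integer R\'enyi indices only. The interacting quantum group invariant chains of \cite{CJS17} would require different methods.

\end{document}
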